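\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ma}{\begin{pmatrix}}
\newcommand{\am}{\end{pmatrix}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\diag}{\operatorname{diag}}
\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of uniqueness for the Rayleigh system\\
       with the Jost function as data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of de Hoop and Iantchenko that the
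Jost function of the Rayleigh system, for a slab resting on a homogeneous
elastic half space, determines the matrix potential produced by the
Markushevich substitution. We compare the propagators of two media by
Cramer's rule and Liouville's theorem. No hypothesis on the poles of the
Weyl matrix and no surface values are needed. One frequency suffices, for
the potential as well as for both Lam\'e parameters.
\end{abstract}

\section{Introduction}

In this paper, we return to the problem of determining the depth-dependent
Lam\'e parameters, $\lambda$ and $\mu$, of an elastic slab of thickness $H$
that lies on a half space with known constant parameters, $\lambda_0$ and
$\mu_0$. A substitution due to Pekeris \cite{Pekeris} and Markushevich
\cite{Mark1,Mark2} turns the Rayleigh system at frequency $\omega$ into a
$2\times2$ Sturm--Liouville problem with a non-symmetric potential, $Q$,
and a Robin condition that is quadratic in the wavenumber, $\xi$. Beals,
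Henkin and Novikova \cite{BHN} studied the resulting inverse problem for
parameters that grow exponentially with depth.

The slab was treated by de Hoop and Iantchenko. Their main theorem
\cite[Theorem~V.1]{dHI} states that the Jost function on the physical
sheet, at two distinct frequencies, determines $Q$. It assumes that $H$,
$\lambda_0$, $\mu_0$, $\mu(0)$ and $\mu'(0)$ are known, that the poles of
the Weyl matrix on the physical sheet are simple, and that none lies on
the branch cuts except possibly at $\omega/\sqrt{\mu_0}$. Their proof,
the only one we know of, uses the adjoint problem, a Cauchy representation
and a high-order expansion of the Weyl matrix, and a Gel'fand--Levitan
type equation. A further step, which uses both frequencies, finds the
matrix $G(H)$ of the substitution at the bottom of the slab.

Our proof uses none of these. It consists of the following steps:
\begin{itemize}
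\item Separating the square roots in the Jost function, we obtain the
  Robin condition propagated to depth $H$, up to an unknown constant
  matrix (Lemma~\ref{lem:split}).
\item We compute the leading term of one determinant
  (Lemma~\ref{lem:det}).
\item By Cramer's rule, the quotient of the propagators of two media with
  the same data is then a polynomial in $\xi$. Its behavior on the
  imaginary axis shows that it is constant. This yields $Q$, $G(H)$ and
  the Robin condition together, from one frequency
  (Subsection~\ref{ssec:Q}).
\end{itemize}
The theorem of \cite{dHI} follows, without its hypotheses on the poles and
on $\mu(0)$, $\mu'(0)$. We add the observation that one frequency also
determines $\lambda$ and $\mu$ (Subsection~\ref{ssec:Lame}).

Two of the ideas are borrowed. Splitting Jost functions into entire parts
is customary for compactly supported perturbations. For the Rayleigh
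system it was used to study resonances by de Hoop and Iantchenko
\cite{dHI2}, who anticipated its relevance to the inverse problem, and by
Sottile \cite{Sottile}. Proving that a quotient of fundamental matrices is
constant is the method of spectral mappings \cite{Yurko}, which descends
from Levinson \cite{Levinson}; Bennewitz's proof of the local
Borg--Marchenko theorem \cite{Bennewitz} is in the same spirit. The
closest instance known to us is Bondarenko's theorem for non-self-adjoint
matrix pencils \cite{Bondarenko}. There the boundary conditions are of
first degree in $\xi$, so the theorem does not cover the present problem,
and the quotient is evaluated from expansions of the Weyl solutions of the
problem and its adjoint. Here a crude polynomial bound takes the place of
that calculation. We use no result of these papers in the proof.

\section{Rayleigh system}

We take the density equal to one, denote depth by $x\ge0$ and
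$\mathrm{d}/\mathrm{d}x$ by a prime, and write $\sigma=\lambda+2\mu$. At
frequency $\omega>0$, the Rayleigh system reads
\begin{equation}\label{eq:Rayleigh}
\begin{aligned}
  (\mu w_1'-\xi\mu w_2)'-\xi\lambda w_2'+(\omega^2-\xi^2\sigma)w_1&=0,\\
  (\sigma w_2'+\xi\lambda w_1)'+\xi\mu w_1'+(\omega^2-\xi^2\mu)w_2&=0 .
\end{aligned}
\end{equation}
The surface is free of traction if $\mu w_1'-\xi\mu w_2$ and
$\sigma w_2'+\xi\lambda w_1$ vanish at $x=0$.

\begin{assumption}\label{ass}
We have $\lambda\in C^1([0,\infty))$, $\mu\in C^3([0,\infty))$, $\mu>0$
and $\lambda+\mu>0$. For $x\ge H$, $\lambda=\lambda_0$ and $\mu=\mu_0$ are
constant.
\end{assumption}

This includes the media of \cite{dHI}, for which $\lambda,\mu\in C^3$,
$\mu>0$ and $2\mu+3\lambda>0$. We put $\sigma_0=\lambda_0+2\mu_0$ and
$c_0=(\lambda_0+\mu_0)/\sigma_0$.

\section{Markushevich transform to a matrix Sturm--Liouville problem}

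We recall the definitions needed to state the theorem, in the notation of
\cite{dHI}. The $2\times2$ matrix $G$ is given by
\begin{equation}\label{eq:G}
  G'=\frac12\ma 0 & 2\mu_0(1/\mu)''\\[1mm]
     -\dfrac{\mu(\lambda+\mu)}{\mu_0\sigma} & 0\am G,
  \qquad G(0)=I_2 ,
\end{equation}
so that $\det G=1$. The Markushevich substitution,
\[
  w_1=p_1'+p_2,\quad w_2=-\xi p_1,\qquad
  p=\diag(\mu_0/\mu,\ \mu/\sigma)\,(G^{\rm T})^{-1}F ,
\]
takes \eqref{eq:Rayleigh} to
\begin{equation}\label{eq:SL}
  F''=(Q+\xi^2)F,\qquad Q=(G^{-1}BG)^{\rm T},
\end{equation}
where $B$ has the entries\footnote{In the December 2021 preprint of
\cite{dHI}, the first term of $B_{22}$ is printed without the factor
$\mu$. Everything below holds with either expression.}
\begin{equation}\label{eq:B}
\begin{aligned}
  B_{11}&=\frac{\mu''}{\mu}
     -\frac{\mu(\lambda+\mu)}{2\sigma}\Bigl(\frac1\mu\Bigr)''
     -\frac{\omega^2}{\mu},\qquad
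  B_{22}=\frac{\mu(\lambda-\mu)}{2\sigma}\Bigl(\frac1\mu\Bigr)''
     -\frac{\omega^2}{\sigma},\\
  B_{12}&=\mu_0\left(\Bigl(\frac1\mu\Bigr)'''
     +\frac{2\mu'}{\mu}\Bigl(\frac1\mu\Bigr)''
     +\omega^2\Bigl(\frac1{\mu^2}\Bigr)'\right),\\
  B_{21}&=\frac{\lambda'\mu^2+\mu'\lambda(\lambda+\mu)}{\mu_0\sigma^2}
     -\Bigl(\frac{\mu(\lambda+\mu)}{2\mu_0\sigma}\Bigr)'
     =\frac{\mu^2\lambda'+(\lambda^2-2\mu^2)\mu'}{2\mu_0\sigma^2}.
\end{aligned}
\end{equation}
The traction-free condition becomes $F'(0)+\Theta(\xi)F(0)=0$, with
\begin{equation}\label{eq:Theta}
  \Theta(\xi)=\ma -\theta_3 & \theta_2\\ 2\varpi\xi^2-\theta_1 & 0\am
\end{equation}
and the following constants, all evaluated at $x=0$:
\[
  \varpi=\frac{\mu_0}{\mu},\quad
  \theta_1=\frac{\mu_0\omega^2}{\mu^2}+\mu_0\Bigl(\frac1\mu\Bigr)'',\quad
  \theta_2=\frac{\mu^2}{2\mu_0\sigma},\quad
  \theta_3=\frac{\mu'}{\mu}.
\]
Since $1-2\varpi\theta_2=(\lambda(0)+\mu(0))/\sigma(0)$, we have
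\begin{equation}\label{eq:nondeg}
  1-2\varpi\theta_2\ne0 .
\end{equation}
This is the only property of these constants that we will use.

\begin{definition}
A potential is of Lam\'e type if it is given by
\eqref{eq:G}--\eqref{eq:B} with $\lambda,\mu$ satisfying
Assumption~\ref{ass}.
\end{definition}

Such a potential is continuous in $x$ and affine in $\omega^2$.

\section{Jost solutions, Jost function and propagator}

The physical sheet is
$\cK_+=\{\Re\xi>0\}\setminus(0,\omega/\sqrt{\mu_0}\,]$. On it we take the
quasi-momenta
\[
  q_P=\sqrt{\omega^2/\sigma_0-\xi^2},\qquad
  q_S=\sqrt{\omega^2/\mu_0-\xi^2}
\]
with positive imaginary parts. Let $\kappa=\mu_0/\omega^2$, so that
$\kappa(q_S^2-q_P^2)=c_0$, and let $g_1,g_2$ be the columns of
$G^{\rm T}$. For $x\ge H$, \eqref{eq:G}--\eqref{eq:B} give
\[
  g_1'=0,\quad g_2'=-\tfrac12c_0g_1,\quad
  (Q+\xi^2)g_1=-q_S^2g_1,\quad (Q+\xi^2)g_2=-q_P^2g_2 .
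\]
Hence
\begin{equation}\label{eq:Jostsol}
  F_P=(g_2+\ii\kappa q_Pg_1)\,e^{\ii xq_P},\qquad
  F_S=-\kappa\xi g_1\,e^{\ii xq_S}
\end{equation}
solve \eqref{eq:SL} for $x\ge H$. Their continuations to $[0,\infty)$ as
solutions of \eqref{eq:SL} are the Jost solutions, normalized as in
\cite{dHI}. The Jost function is
\[
  \bF_\Theta(\xi)=\bF'(0,\xi)+\Theta(\xi)\bF(0,\xi),\qquad
  \bF=[F_P\ \ F_S].
\]

The propagator of \eqref{eq:SL} is the $4\times4$ matrix
$T(x,y)=T(x,y;\xi)$ that maps the Cauchy data of a solution at $y$ to
those at $x$:
\[
  \partial_xT(x,y)=A(x)T(x,y),\quad T(y,y)=I_4,\qquad
  A=\ma 0&I_2\\ Q+\xi^2&0\am .
\]
It is entire and even in $\xi$, satisfies $T(x,y)T(y,z)=T(x,z)$, and has
determinant one because $A$ is trace free. We introduce the entire
$2\times4$ matrix
\begin{equation}\label{eq:R}
  R(\xi)=[\Theta(\xi)\ \ I_2]\,T(0,H;\xi),
\end{equation}
which maps the Cauchy data of a solution $F$ at $H$ to
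$F'(0)+\Theta F(0)$.

For a $2\times2$ matrix $M$ we write $\widehat M=\diag(M,M)$, and we set
$\Gamma=G(H)^{\rm T}$. Reading off the Cauchy data of \eqref{eq:Jostsol}
at $H$, we obtain
\begin{equation}\label{eq:JostR}
  \bF_\Theta=R\,\widehat\Gamma\,
     \bigl[\,e^{\ii Hq_P}v_P\ \ \ {-\kappa\xi e^{\ii Hq_S}v_S}\,\bigr],
  \qquad
  v_P=\ma \ii\kappa q_P\\ 1\\ -\kappa q_P^2-\frac12c_0\\ \ii q_P\am,\quad
  v_S=\ma 1\\ 0\\ \ii q_S\\ 0\am .
\end{equation}

\section{Spectral data}

We now consider two media with the same $H$, $\lambda_0$ and $\mu_0$, and
label the objects attached to them by $j=1,2$. The frequency $\omega>0$ is
fixed, and $\Sigma$ is any subset of $\cK_+$ with an accumulation point in
$\cK_+$.

\subsection{Reduction to the slab}

\begin{lemma}\label{lem:split}
If $\bF_{\Theta;1}=\bF_{\Theta;2}$ on $\Sigma$, then $R_1\widehat C=R_2$
on $\C$, where $C=\Gamma_1\Gamma_2^{-1}$.
\end{lemma}

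\begin{proof}
Let $q$ be $q_P$ or $q_S$, so that $q^2=k^2-\xi^2$ with $k>0$. If scalar
entire functions $a,b$ satisfy $a+\ii qb=0$ on $\Sigma$, then $a=b=0$.
Indeed, $a^2=(\xi^2-k^2)b^2$ on $\Sigma$, and hence on $\C$. If $b$ were
not identically zero, the two sides would vanish at $\xi=k$ to orders of
different parity.

Let $r_1,\dots,r_4$ be the columns of the entire matrix
$R_1\widehat\Gamma_1-R_2\widehat\Gamma_2$. The second column of
\eqref{eq:JostR} gives $r_1+\ii q_Sr_3=0$ on $\Sigma$, whence
$r_1=r_3=0$. The first column then gives $r_2+\ii q_Pr_4=0$ on $\Sigma$,
whence $r_2=r_4=0$.
\end{proof}

\subsection{Uniqueness for potentials of Lam\'e type}

What remains is a statement on the interval $[0,H]$, in which the Lam\'e
structure of the potentials plays no part.

\begin{proposition}\label{prop}
For $j=1,2$, let $Q_j$ be a continuous $2\times2$ matrix function on
$[0,H]$, let $\Theta_j$ be of the form \eqref{eq:Theta} with constants
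satisfying \eqref{eq:nondeg}, and define $R_j$ by \eqref{eq:R}. Suppose
that $R_1\widehat C=R_2$ on $\C$ for a constant $2\times2$ matrix $C$.
Then $C=I_2$, $\Theta_1=\Theta_2$ and $Q_1=Q_2$ on $[0,H]$.
\end{proposition}

We prove this in Subsection~\ref{ssec:Q}. It leads to

\begin{theorem}\label{thm}
Let $Q_1$, $Q_2$ be potentials of Lam\'e type, generated by
$(\lambda_1,\mu_1)$, $(\lambda_2,\mu_2)$ with the same $H$, $\lambda_0$
and $\mu_0$. Suppose that $\bF_{\Theta;1}=\bF_{\Theta;2}$ on $\Sigma$ at
one frequency $\omega>0$. Then
\begin{itemize}
\item[\rm(a)] $G_1(H)=G_2(H)$ and, at this frequency, $\Theta_1=\Theta_2$
  and $Q_1=Q_2$ on $[0,\infty)$;
\item[\rm(b)] $\lambda_1=\lambda_2$ and $\mu_1=\mu_2$ on $[0,\infty)$.
\end{itemize}
\end{theorem}

Part (a) alone contains \cite[Theorem~V.1]{dHI}. If the Jost functions
agree on $\cK_+$ at two distinct frequencies, then the potentials agree at
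both of them and, being affine in $\omega^2$, at every frequency.

\section{Asymptotic expansions}

In this section, $Q$ is any continuous $2\times2$ matrix function on
$[0,H]$, and $\Theta$ satisfies \eqref{eq:Theta}--\eqref{eq:nondeg}. All
estimates refer to $|\xi|\to\infty$ and are uniform in the closed half
plane $\Re\xi\ge0$ and in $x,y\in[0,H]$. We write
\[
  D=\ma I_2&0\\0&\xi I_2\am,\qquad J=\ma 0&I_2\\ I_2&0\am,\qquad
  N=\ma 0&0\\ Q&0\am .
\]
We begin with the standard estimate of the propagator.

\begin{lemma}\label{lem:T}
We have
\begin{equation}\label{eq:T}
  D^{-1}T(x,y)D=e^{(x-y)\xi J}+\cO\bigl(|\xi|^{-1}e^{|x-y|\Re\xi}\bigr),
  \qquad T(x,y)=\cO\bigl(|\xi|\,e^{|x-y|\Re\xi}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
As $D^{-1}AD=\xi J+\xi^{-1}N$, the matrix $U(x)=D^{-1}T(x,y)D$ satisfies
\[
  U(x)=e^{(x-y)\xi J}+\frac1\xi\int_y^xe^{(x-t)\xi J}N(t)U(t)\dd t .
\]
The matrix $J$ is real symmetric with eigenvalues $\pm1$, so
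$\|e^{t\xi J}\|=e^{|t|\Re\xi}$. In the integral, $|x-t|+|t-y|=|x-y|$.
Gronwall's inequality therefore shows that $e^{-|x-y|\Re\xi}\|U(x)\|$ is
bounded for $|\xi|\ge1$. This gives the second estimate and, on inserting
the bound in the integral, the first.
\end{proof}

\begin{lemma}\label{lem:det}
Write $R=[X\ \ Y]$ in $2\times2$ blocks. Then
\[
  \det(X-\xi Y)=\xi^2e^{2\xi H}\bigl(1-2\varpi\theta_2+o(1)\bigr).
\]
\end{lemma}

\begin{proof}
Let $f$ be the matrix solution of $f''=(Q+\xi^2)f$ with $f(H)=I_2$ and
$f'(H)=-\xi I_2$. By \eqref{eq:R}, $X-\xi Y=f'(0)+\Theta f(0)$. The Cauchy
data of $f$ at $H$ are $DE$, where $E=[I_2\ \ {-I_2}]^{\rm T}$ satisfies
$JE=-E$. Thus \eqref{eq:T} gives
\[
  f(x)=e^{\xi(H-x)}\bigl(I_2+\cO(|\xi|^{-1})\bigr).
\]
Integrating the identity
$\bigl(e^{-\xi x}(f'+\xi f)\bigr)'=e^{-\xi x}Qf$ over $[0,H]$, we find
\[
  f'(0)+\xi f(0)
  =-e^{\xi H}\left(\int_0^He^{-2\xi x}Q(x)\dd x+\cO(|\xi|^{-1})\right).
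\]
The integral is $o(1)$, as in the Riemann--Lebesgue lemma: it is
$\cO(|\xi|^{-1})$ for step functions, these are dense in $L^1$, and
$|e^{-2\xi x}|\le1$. Hence $f'(0)f(0)^{-1}=-\xi I_2+o(1)$, and
\[
  X-\xi Y=\ma -\xi+\cO(1)&\theta_2+o(1)\\
              2\varpi\xi^2+\cO(1)&-\xi+o(1)\am f(0).
\]
We take determinants and use $\det f(0)=e^{2\xi H}(1+o(1))$.
\end{proof}

\section{Comparison of propagators and proof of Theorem~\ref{thm}}

\subsection{Recovery of $Q$, $\Theta$ and $G(H)$}\label{ssec:Q}

\begin{proof}[Proof of Proposition~\ref{prop}]
For $x\in[0,H]$, we consider
\[
  P(x,\xi)=T_1(x,H)\,\widehat C\,T_2(H,x)
          =\ma P_{11}&P_{12}\\ P_{21}&P_{22}\am .
\]
This matrix is entire and even in $\xi$, and
\begin{equation}\label{eq:Pode}
  P'=A_1P-PA_2 .
\end{equation}

\medskip\noindent
\textbf{Part I: $P$ is a polynomial in $\xi$.} We have
\begin{equation}\label{eq:Z}
  Z_1P=Z_2,\qquad
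  Z_1=\ma [\Theta_1\ \ I_2]\,T_1(0,x)\\[1mm]
          {}[\xi I_2\ \ I_2]\,T_1(H,x)\am,\quad
  Z_2=\ma [\Theta_2\ \ I_2]\,T_2(0,x)\\[1mm]
          {}[\xi C\ \ C]\,T_2(H,x)\am .
\end{equation}
Indeed, the upper block row is the hypothesis $R_1\widehat C=R_2$
multiplied on the right by $T_2(H,x)$, and the lower one follows from the
definition of $P$.

We solve \eqref{eq:Z} by Cramer's rule, for large $\xi$ with
$\Re\xi\ge0$. With $R_1=[X_1\ \ Y_1]$, the denominator is
\[
  \det Z_1=\det\bigl(Z_1T_1(x,H)\bigr)
          =\det\ma X_1&Y_1\\ \xi I_2&I_2\am=\det(X_1-\xi Y_1).
\]
By Lemma~\ref{lem:det} and \eqref{eq:nondeg}, its modulus is at least a
positive constant times $|\xi|^2e^{2H\Re\xi}$. Each numerator is the
determinant of $Z_1$ with one column replaced by a column of $Z_2$. By
\eqref{eq:T}, the two upper rows of such a matrix are
$\cO(|\xi|^3e^{x\Re\xi})$ and the two lower rows are
$\cO(|\xi|^2e^{(H-x)\Re\xi})$. So each numerator is
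$\cO(|\xi|^{10}e^{2H\Re\xi})$.

The exponentials cancel, and $P=\cO(|\xi|^8)$ for $\Re\xi\ge0$. As $P$ is
even, this bound holds in the whole plane. By Liouville's theorem,
$P(x,\cdot)$ is a polynomial.

\medskip\noindent
\textbf{Part II: $P$ is the identity.} Let $\xi\to\infty$ along the
imaginary axis, where $e^{t\xi J}$ is unitary. Since $\widehat C$ commutes
with $D$ and $J$, \eqref{eq:T} gives
\[
  \ma P_{11}&\xi P_{12}\\ \xi^{-1}P_{21}&P_{22}\am=D^{-1}PD
  =e^{(x-H)\xi J}\,\widehat C\,e^{(H-x)\xi J}+\cO(|\xi|^{-1})
  =\widehat C+\cO(|\xi|^{-1}).
\]
A polynomial that has a finite limit along a ray is constant. Thus
$P_{11}=P_{22}=C$ and $P_{12}=0$ for all $x$ and $\xi$. The upper left
block of \eqref{eq:Pode} reads $P_{11}'=P_{21}-P_{12}(Q_2+\xi^2)$, so
$P_{21}=0$ as well, and $P=\widehat C$.

At $x=0$, the upper block row of \eqref{eq:Z} now reads
$[\Theta_1C\ \ C]=[\Theta_2\ \ I_2]$. Hence $C=I_2$ and
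$\Theta_1=\Theta_2$. Finally, \eqref{eq:Pode} with $P=I_4$ gives
$A_1=A_2$, that is, $Q_1=Q_2$ on $[0,H]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm}\,{\rm(a)}]
Lemma~\ref{lem:split} and Proposition~\ref{prop} give
$\Theta_1=\Theta_2$, $Q_1=Q_2$ on $[0,H]$, and
$\Gamma_1\Gamma_2^{-1}=I_2$, which means that $G_1(H)=G_2(H)$. For
$x\ge H$, the two media have the same matrix $B$ and the same differential
equation \eqref{eq:G}. Therefore $G_1=G_2$ and $Q_1=Q_2$ there too.
\end{proof}

With this, the theorem of de Hoop and Iantchenko is proved.

\subsection{Recovery of $\lambda$ and $\mu$ from one frequency}
\label{ssec:Lame}

In \cite{dHI}, two frequencies are used to isolate the coefficient of
$\omega^2$ in $Q$, whose eigenvalues are $-1/\mu<-1/\sigma$. With one
frequency, we instead read \eqref{eq:B} as a system of differential
equations for the medium.

\begin{proof}[Proof of Theorem~\ref{thm}\,{\rm(b)}]
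Let $Q$ be the common potential from part (a). For either medium,
$B=GQ^{\rm T}G^{-1}$. Solving the formulas for $B_{21}$ and $B_{12}$ in
\eqref{eq:B} for $\lambda'$ and $\mu'''$, we get
\begin{align*}
  \lambda'&=\frac{2\mu_0\sigma^2}{\mu^2}\,(GQ^{\rm T}G^{-1})_{21}
            -\frac{(\lambda^2-2\mu^2)\mu'}{\mu^2},\\
  \mu'''&=-\frac{\mu^2}{\mu_0}\,(GQ^{\rm T}G^{-1})_{12}
          +\frac{(4\mu''-2\omega^2)\mu'}{\mu}-\frac{2(\mu')^3}{\mu^2}.
\end{align*}
Together with the differential equation in \eqref{eq:G}, these form a
first-order system $u'=\Phi(x,u)$ for $u=(G,\lambda,\mu,\mu',\mu'')$. The
function $\Phi$ is the same for both media. It and its derivatives in $u$
are continuous on the set where $\det G\ne0$ and $\mu>0$. By part (a),
the two solutions take the same value, $(G(H),\lambda_0,\mu_0,0,0)$, at
$x=H$. By uniqueness for the Cauchy problem, they coincide on
$[0,\infty)$.
\end{proof}

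\end{document}
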